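# Estimating Graph Parameters with Graph Sampling: Motif Counts and the n/log n Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

A network is often observed only through a random sample of its vertices. The optimal sampling ratio is known for a few parameters of the parent network, such as motif counts, usually under a bound on the maximum degree.

In this paper we classify parameters by their sample complexity, for $n$-vertex graphs whose degrees obey a power-law tail bound of any index $\alpha>1$. A parameter is *stable* if it is unchanged by taking disjoint copies and barely changed by adding components of small total size. It is *local* if it is continuous in the Benjamini–Schramm sense. For a fixed additive error, apart from finitely many critical values, we show:

- Under subgraph sampling, if the densities of connected motifs on at most $\lceil\alpha\rceil$ vertices determine a stable parameter to within that error, the optimal ratio is $\Theta(n^{-1/k})$, where $k$ is the smallest motif size that suffices. Otherwise it is $\Omega(1/\log n)$, and it is $\Theta(1/\log n)$ whenever the parameter is local. No intermediate order occurs.
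- Under neighborhood sampling, a polynomially small ratio suffices for every local parameter.

For $\alpha\le2$, this means that the only stable parameters that can be estimated consistently from a subgraph sample of $o(n/\log n)$ vertices are functions of the average degree. The lower bound cancels all large motif counts at once by means of blow-ups. We also determine the sample size needed to reconstruct a planar graph approximately, and show that the barrier disappears for degree tails $e^{-x^\beta}$ as $\beta$ crosses $1/2$.

## 1 Introduction

Data on a large network often come from a random sample of its vertices, while the quantity of interest belongs to the unobserved parent network. The two can look very different, particularly when the degrees are heavy-tailed [18]. The question of how large the sample must be has been studied one parameter at a time. Klusowski and Wu [11] found the optimal sampling ratio for motif counts under subgraph sampling, in terms of the maximum degree, and compared it with neighborhood sampling. In [12] they treated the number of components of chordal graphs. Other work concerns degree distributions [7, 22], fluctuations of motif counts [3] and codegree distributions [4].

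A separate literature deals with sampling from an urn, which in graph language is a disjoint union of cliques. There the number of distinct elements has sample complexity of order $n/\log n$ [17, 19, 21]. Jana, Polyanskiy and Wu [10] showed that the whole profile of clique sizes can be learned from $\omega(n/\log n)$ samples.

Thus some parameters need $n^{1-c}$ sampled vertices and others need $n/\log n$. This paper addresses the following questions, the last three of which were asked for motif counts in [11]:

- Which parameters belong to which group, and is there anything in between?
- For a given parameter and accuracy, how much of the network has to be sampled?
- How much is gained by also seeing the neighbors of the sampled vertices?
- Does structure such as planarity help?

As in [11], the parent graph is fixed and all randomness comes from sampling.

### 1.1 Sampling model

Each vertex of a simple graph $G$ enters the sample $S$ independently with probability $p$. Both $p$ and $n=\mathsf v(G)$ are known. In **subgraph sampling** we observe $\widetilde G=G[S]$. In **neighborhood sampling** we observe $S$ and every edge with an endpoint in $S$.

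**Parent graphs.** Fix $\alpha>1$ and $M>0$, and put $\kappa=\lceil\alpha\rceil$. Let $\mathcal G$ be the class of graphs whose degrees $d_v$ satisfy
$$
|\{v:d_v\ge x\}|\le M\,\mathsf v(G)\,x^{-\alpha}\qquad\text{for all }x\ge1. \tag{1}
$$
Let $\mathcal G_n$ consist of its $n$-vertex members. The class is closed under disjoint union, and any graph belongs to it after enough isolated vertices are added.

**Stable parameters.** A bounded isomorphism-invariant function $f:\mathcal G\to\mathbb R$ is *stable* if:

- (S1) $f(mG)=f(G)$, where $mG$ is the union of $m$ disjoint copies of $G$;
- (S2) for every $\epsilon>0$ there is $\eta>0$ such that $|f(G+H)-f(G)|\le\epsilon$ whenever $G$ and the disjoint union $G+H$ lie in $\mathcal G$ and $\mathsf v(H)\le\eta\,\mathsf v(G)$.

**Local parameters.** For $r\ge1$, let $B_r(G,v)$ be the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$. The *frequency* $\mu_{r,B}(G)$ of a ball type $(r,B)$ is the fraction of vertices $v$ with $B_r(G,v)\simeq B$.

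We call $f$ *local* if for every $\epsilon>0$ there are finitely many ball types and an $\eta>0$ with the following property: if the frequencies of these types in $G,G'\in\mathcal G$ differ by at most $\eta$, then $|f(G)-f(G')|\le\epsilon$. This is uniform continuity in the topology of Benjamini and Schramm [2]. Local parameters are stable. Examples are given in Appendix A.

**Risk.** For subgraph sampling, define
$$
R_n(f,p)=\inf_{\widehat f}\sup_{G\in\mathcal G_n}\mathbb E\,|\widehat f-f(G)|,\qquad p_n^*(f,\epsilon)=\inf\{p:R_n(f,p)\le\epsilon\}.
$$

### 1.2 Main results

Let $\mathsf s(h,G)$ be the number of induced copies of $h$ in $G$. Write $G\equiv_kG'$ if $\mathsf s(h,G)=\mathsf s(h,G')$ for every connected $h$ on at most $k$ vertices, including the single vertex. Define
$$
\omega_k(f)=\tfrac12\sup\{|f(G)-f(G')|:\ G,G'\in\mathcal G,\ G\equiv_kG'\}.
$$
By (S1), $\omega_k(f)$ is the best accuracy with which $f$ can be recovered from the exact densities $\mathsf s(h,G)/\mathsf v(G)$ of these motifs. It is nonincreasing in $k$, and an error larger than $\omega_1(f)$ can be achieved without data.

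**Theorem 1.** *Let $f$ be stable. As $n\to\infty$:*

*(a) If $2\le k\le\kappa$ and $\omega_k(f)<\epsilon<\omega_{k-1}(f)$, then $p_n^*(f,\epsilon)\asymp n^{-1/k}$.*

*(b) If $0<\epsilon<\omega_\kappa(f)$, then $p_n^*(f,\epsilon)\gtrsim1/\log n$. If $f$ is also local, then $p_n^*(f,\epsilon)\asymp1/\log n$.*

So, except at the critical accuracies $\epsilon=\omega_k(f)$, the optimal ratio for a local parameter is zero or has one of the orders
$$
n^{-1/2},\quad n^{-1/3},\quad\dots,\quad n^{-1/\kappa},\qquad 1/\log n .
$$
Between the last two orders, additional sampling does not reduce the limiting risk of any stable parameter.

The range $1<\alpha\le2$ corresponds to scale-free networks with degree exponent in $(2,3]$. There $\kappa=2$. A subgraph sample of $o(n/\log n)$ vertices then gives consistent estimates of no stable parameter other than functions of the average degree, while a sample of $\omega(n/\log n)$ vertices gives consistent estimates of all local parameters.

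For many parameters the condition in (b) holds automatically. Call $F$ *additive* if $F(G+H)=F(G)+F(H)$.

**Corollary 1.** *Let $F$ be additive with $|F(G)|\le C(\mathsf v(G)+\mathsf e(G))$ for all graphs $G$. Unless $F$ is a linear combination of $\mathsf v$ and $\mathsf e$, we have $p_n^*(F/\mathsf v,\epsilon)\gtrsim1/\log n$ for all small $\epsilon$, whatever the value of $\alpha$.*

This covers the independence number and the maximum cut. It also covers the matching number, the number of components and the average clustering coefficient. These three are local, so for them the order $1/\log n$ is exact.

We now describe the idea of the lower bound. Klusowski and Wu [11] use pairs $G\equiv_kG'$, and unions of copies of such a pair can be told apart once larger motifs appear in the sample. We show that when $k=\kappa$, the mismatch in *all* motifs on up to $2\log n$ vertices can be cancelled by a small admixture of blow-ups of the same two graphs.

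Replacing each vertex by $t$ copies multiplies the number of homomorphisms from $F$ by $t^{\mathsf v(F)}$. The cancellation therefore reduces to extrapolating a polynomial in one variable to $t=1$. The blow-up of scale $t$ is needed only with weight about $t^{-\kappa-1}$, which is compatible with (1). For example, take $\alpha\le2$ and $M$ large. Then $cn/\log n$ sampled vertices cannot distinguish a network in which 99% of the vertices lie in disjoint triangles from one in which 99% lie in disjoint hexagons.

Blow-ups were used in [6] to prove independence of subgraph densities and in [11] to amplify gaps. Matching moments by means of rare large values is the method of [17, 19, 20] for specific functionals. The new point here is that one construction works for every matched pair, and hence for every stable parameter.

### 1.3 Notations

Constants $C,c$ and those implied by $O,\lesssim,\asymp$ may depend on everything except $n$, $p$ and the parent graph; dependence on a degree cutoff $D$ is marked by a subscript. We write $\mathsf e(G)$ for the number of edges and $S_j$ for the star with $j$ leaves, so that $S_0$ is a single vertex. The law of the isomorphism class of $\widetilde G$ is denoted by $P_G$, also when $G$ is random.

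Summing (1) over dyadic ranges gives, for $G\in\mathcal G_n$, $0\le\gamma<\alpha$ and $D\ge1$,
$$
\sum_{v:\,d_v>D}d_v^{\gamma}\le CnD^{\gamma-\alpha}. \tag{2}
$$

We use the following standard facts about homomorphism numbers [13, Section 5.2]. The function $\mathsf s(F,\cdot)$ is a linear combination of functions $\hom(F',\cdot)$ with $\mathsf v(F')\le\mathsf v(F)$, and conversely. If $F$ is connected, only connected $F'$ occur. Finally, $\hom(F,\cdot)$ is multiplicative over the components of $F$.

### 1.4 Organization

Section 2 gives the estimators for both sampling models. Section 3 proves the lower bounds and Corollary 1. Section 4 treats planar graphs and lighter tails, and Section 5 lists open problems. Appendix A verifies the examples.

## 2 Methodologies and performance guarantees

### 2.1 Subgraph sampling

#### 2.1.1 Parameters determined by motifs

We first show that approximate motif counts are nearly as useful as exact ones. The triangular system used here is the one in [6, 11].

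**Lemma 1.** *Let $f$ be stable, $k\ge1$ and $\epsilon>0$. There is $\eta>0$ such that the following holds for all $n$. If $G,G'\in\mathcal G_n$ satisfy $|\mathsf s(h,G)-\mathsf s(h,G')|\le\eta n$ for all connected $h$ on at most $k$ vertices, then $|f(G)-f(G')|\le2\omega_k(f)+\epsilon$.*

*Proof.* Index the matrix $(\mathsf s(h,h'))$ by the connected graphs on at most $k$ vertices, ordered by size. It is triangular with unit diagonal. Hence there are integers $x_{h'}$ with $|x_{h'}|\le C\eta n$ and
$$
\mathsf s(h,G)-\mathsf s(h,G')=\sum_{h'}x_{h'}\,\mathsf s(h,h')\qquad\text{for all }h.
$$
Let $A=\sum_h x_h^-h$ and $A'=\sum_h x_h^+h$, where $x^\pm=\max(\pm x,0)$. Then $G+A\equiv_kG'+A'$. The graphs $A$ and $A'$ have the same number of vertices, at most $C\eta n$, and all their degrees are below $k$. Adding $\lceil k^\alpha/M\rceil\mathsf v(A)$ isolated vertices to each makes both satisfy (1). Now apply (S2) and the definition of $\omega_k$. ∎

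**Theorem 2.** *If $f$ is stable, $2\le k\le\kappa$ and $\epsilon>\omega_k(f)$, then $p_n^*(f,\epsilon)\lesssim n^{-1/k}$.*

*Proof.* For connected $h$ on $j\le k$ vertices, use the Horvitz–Thompson estimator [8] $\widehat{\mathsf s}_h=p^{-j}\mathsf s(h,\widetilde G)$. Call a copy of $h$ *heavy* if it contains a vertex of degree above $D$, and *light* otherwise.

A connected $j$-set can be grown from its vertex $u$ of largest degree by adding one neighbor at a time. So each $u$ accounts for at most $(j-1)!\,d_u^{j-1}$ copies. Since $j-1<\alpha$, (2) bounds the number of heavy copies by $CnD^{j-1-\alpha}$. They contribute at most twice this number to the expected error.

Every vertex lies in $O_D(1)$ light copies. Two copies contribute to the variance only if they intersect, and then at most $p^{-j}$. Therefore
$$
\tfrac1n\,\mathbb E\,|\widehat{\mathsf s}_h-\mathsf s(h,G)|\le CD^{j-1-\alpha}+C_D(np^j)^{-1/2}. \tag{3}
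$$
Choosing first $D$ and then $np^k$ to be large constants makes this as small as we wish.

Take $\eta$ from Lemma 1, applied with tolerance $\epsilon-\omega_k(f)$. Let $\mathcal C$ be the set of $G'\in\mathcal G_n$ with $|\mathsf s(h,G')-\widehat{\mathsf s}_h|\le\eta n/2$ for all these $h$. Output the midpoint of the range of $f$ on $\mathcal C$, or zero if $\mathcal C$ is empty. When $G\in\mathcal C$, the error is at most $(\omega_k(f)+\epsilon)/2$. By (3) and Markov's inequality, this event can be given probability arbitrarily close to one. Since $f$ is bounded, the claim follows. ∎

#### 2.1.2 General local parameters

Fix a ball type $(r,B)$ with root $o$ and $b$ vertices. Let $I$ be its *interior*, the set of vertices at distance less than $r$ from $o$. An *embedding* is an injection $\phi:V(B)\to V(G)$ that preserves adjacency and non-adjacency. Let $\partial\phi$ be the set of vertices outside $\phi(B)$ that have a neighbor in $\phi(I)$, and put $D_\phi=|\partial\phi|$.

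The map $\phi$ is an isomorphism onto $B_r(G,\phi(o))$ exactly when $D_\phi=0$. Hence, with $\mathrm{aut}(B)$ the number of root-preserving automorphisms,
$$
\mu_{r,B}(G)=\frac1{n\,\mathrm{aut}(B)}\sum_\phi\mathbf 1\{D_\phi=0\}. \tag{4}
$$

**Lemma 2.** *At most $n(D+b)^{b-1}$ embeddings have $D_\phi\le D$. For each vertex $u$, at most $(1+d_u)\,b\,(D+b)^{b-1}$ of them have $u\in\phi(B)\cup\partial\phi$.*

*Proof.* The interior is connected, and every other vertex of $B$ has an interior neighbor. Starting from any interior vertex, we can therefore list $V(B)$ so that each later vertex is adjacent to an earlier interior one. Images of interior vertices have degree below $D+b$. So at most $(D+b)^{b-1}$ embeddings send a given interior vertex to a given place. If $u\in\phi(B)\cup\partial\phi$, then $\phi(I)$ contains $u$ or a neighbor of $u$. ∎

If $\phi(B)\subset S$, the sample reveals $|\partial\phi\cap S|\sim\mathrm{Bin}(D_\phi,p)$. We estimate the indicator in (4) from this count, in the spirit of the linear estimators of [16, 21]. Up to about $nD^{b-1}$ embeddings may have $D_\phi=D$, so the bias must decay quickly in $D$.

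Fix $\delta\in(0,1)$ and an integer $a>b$. Set $U=\frac\delta4\,p\log n$ and
$$
\Psi(x)=\left(\frac{\sin(\sqrt{Ux}/2a)}{\sqrt{Ux}/2a}\right)^{2a},\qquad g(j)=\Big(\frac{1-p}{p}\Big)^j\nabla^j\Psi(0),
$$
where $\nabla\Psi(x)=\Psi(x+1)-\Psi(x)$. The estimator is
$$
\widehat\mu=\frac1{n\,\mathrm{aut}(B)\,p^b}\sum_{\phi:\ \phi(B)\subset S}g(|\partial\phi\cap S|). \tag{5}
$$

**Theorem 3.** *For large $n$, all $p\ge1/\log n$, and every $n$-vertex graph with $\sum_v(1+d_v)^2\le n^{2-\delta}$,*
$$
\mathbb E\,|\widehat\mu-\mu_{r,B}(G)|\le C(p\log n)^{-a}.
$$
*Consequently $p_n^*(f,\epsilon)\lesssim1/\log n$ for every local $f$ and every $\epsilon>0$.*

*Proof.* **Bias.** Newton's forward difference formula gives $\mathbb E\,g(\mathrm{Bin}(D,p))=(1-p)^D\Psi(D)$. We have $\Psi(0)=1$ and $|\Psi(D)|\le(4a^2/(UD))^a$. By (4) and Lemma 2, the bias is at most
$$
\sum_{D\ge1}(D+b)^{b-1}\big(4a^2/(UD)\big)^a\le CU^{-a}. \tag{6}
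$$

**Size of the coefficients.** The entire function $y(x)=\cos\sqrt x$ satisfies $4xy''+2y'+y=0$. Differentiating $j$ times gives
$$
\big(x^{j+1/2}y^{(j+1)}\big)'=-\tfrac14x^{j-1/2}y^{(j)}.
$$
Integrating from zero shows that $\sup|y^{(j+1)}|\le\sup|y^{(j)}|/(4j+2)$ on $[0,\infty)$. Hence $|y^{(j)}|\le1/j!$ there.

Let $Y$ be the average of $2a$ independent uniform variables on $[-1,1]$. Then
$$
\Psi(x)=\mathbb E\cos(Y\sqrt{Ux}). \tag{7}
$$
It follows that $|\Psi^{(j)}|\le U^j/j!$ on $[0,\infty)$, and so $|\nabla^j\Psi(0)|\le U^j/j!$. This yields two bounds:
$$
|g(j)|\le e^{U/p}=n^{\delta/4},\qquad
\mathbb E\,|g(\mathrm{Bin}(D,p))|\le e^{-pD}\sum_j\frac{(DU)^j}{j!^2}\le e^{-pD+2\sqrt{DU}}. \tag{8}
$$

**Fluctuations.** Let $D_0=\log^3n$. For $D>D_0$ and large $n$ we have $2\sqrt{DU}\le pD/2$. By (8) and Lemma 2, the terms of (5) with $D_\phi>D_0$ have total expected absolute value at most
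$$
\sum_{D>D_0}(D+b)^{b-1}e^{-D/(2\log n)}=O(1/n).
$$
Now consider the terms with $D_\phi\le D_0$. Changing whether $u$ is sampled affects only those with $u\in\phi(B)\cup\partial\phi$. By Lemma 2, (8) and $1/p\le\log n$, their contribution to $\widehat\mu$ changes by at most $(1+d_u)\,n^{\delta/4-1}(\log n)^C$. The Efron–Stein inequality then bounds its variance by
$$
n^{\delta/2-2}(\log n)^{2C}\sum_u(1+d_u)^2\le n^{-\delta/2}(\log n)^{2C}.
$$
Both fluctuation terms are $O((\log n)^{-a})$. Together with (6), this proves the first claim.

**Local parameters.** Graphs in $\mathcal G_n$ have $O(n)$ edges and maximum degree $O(n^{1/\alpha})$. They therefore satisfy the hypothesis for large $n$, with $\delta=(1-1/\alpha)/2$. Take the ball types and the $\eta$ from the definition of locality, with tolerance $\epsilon/2$. Choose $\widehat G\in\mathcal G_n$ to minimize the largest discrepancy between its frequencies and their estimates, and output $f(\widehat G)$.

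If $p\log n$ is a large constant, then with probability close to one all estimates are within $\eta/2$ of the truth. In that case the frequencies of $\widehat G$ and $G$ differ by at most $\eta$, and the error is at most $\epsilon/2$. ∎

### 2.2 Neighborhood sampling

Here $D_\phi$ is observed exactly when $\phi(B)\subset S$, and this removes the barrier.

**Theorem 4.** *For every local $f$ and $\epsilon>0$ there is an integer $b$ such that neighborhood sampling with ratio $O(n^{-1/b})$ achieves risk at most $\epsilon$ on $\mathcal G_n$.*

*Proof.* For a ball type with $b$ vertices, count the balls of this type that lie entirely in $S$, and divide by $np^b$. By Lemma 2 with $D=0$, a vertex $u$ lies in at most $(1+d_u)b^b$ balls of this type. By (2), at most $CnD^{1-\alpha}$ of the balls contain a vertex of degree above $D$. Every vertex lies in $O_D(1)$ of the others.

The argument for (3) now bounds the expected error by $CD^{1-\alpha}+C_D(np^b)^{-1/2}$. Conclude as in Theorem 3, with $b$ the largest size among the ball types used. ∎

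## 3 Lower bounds

We give the vertices of all constructed graphs uniformly random labels. The sample then carries no information beyond its isomorphism class.

### 3.1 Auxiliary results

The first lemma is Le Cam's two-point method.

**Lemma 3.** *Let $|f|\le A$ on a class of $n$-vertex graphs, and let $|z|,|z'|\le A$. Suppose that with probability at least $1-\eta$ the random graph $\mathbf G$ lies in the class and $|f(\mathbf G)-z|\le\eta$, and that the same holds for $\mathbf G'$ and $z'$. If $\mathrm{TV}(P_{\mathbf G},P_{\mathbf G'})\le\eta$, the minimax risk over the class is at least $\frac12|z-z'|-(1+3A)\eta$.*

*Proof.* Consider an estimator with values in $[-A,A]$ and maximal risk $R$. Each of $\mathbb E_{\mathbf G}|\widehat f-z|$ and $\mathbb E_{\mathbf G'}|\widehat f-z'|$ is at most $R+(1+2A)\eta$. Their sum is at least $(1-\eta)|z-z'|$. ∎

**Lemma 4.** *There are signed measures $\nu_F$, independent of $G$ and $p$, with $\|\nu_F\|_1\le2^{\mathsf v(F)}$ and*
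$$
P_G=\sum_Fp^{\mathsf v(F)}\,\mathsf s(F,G)\,\nu_F,
$$
*where the sum runs over all isomorphism classes, including the graph with no vertices.*

*Proof.* We have $\mathbb P[S=W]=\sum_{T\supset W}(-1)^{|T\setminus W|}p^{|T|}$. Group the terms by the class of $G[T]$. This gives the formula with $\nu_F=\sum_{W\subset V(F)}(-1)^{\mathsf v(F)-|W|}\delta_{F[W]}$. ∎

Next we need extrapolation weights. Say that real numbers $(u_t)$, indexed by integers $t\ge2$, *reproduce degree $K$* if $\sum_tu_tP(t)=P(1)$ for every polynomial $P$ of degree at most $K$.

**Lemma 5.** *There is an absolute constant $C_0$ such that the following hold for all $K\ge2$.*

*(a) For each integer $R\ge2$, there are weights $\ell_t$ supported on $[R,RK^2]$ that reproduce degree $K$ and satisfy $\sum_{t\ge y}|\ell_t|\le C_0\min(1,\sqrt{R/y})$ for all $y>0$.*

*(b) For each $\gamma>0$, there are weights $u_t$ supported on $[2,2^JK^2]$, with $J$ depending only on $\gamma$, that reproduce degree $K$ and satisfy*
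$$
\sum_t|u_t|\le C_0,\qquad\sum_{t\ge y}|u_t|\,t^{-\kappa}\le\gamma y^{-\kappa}\quad\text{for all }y>0.
$$

*Proof.* (a) Use Lagrange interpolation at the $K+1$ nodes $2R$ and $Rj^2$, $1\le j\le K$. The weight of node $t$ is $\ell_t=\prod_{s\ne t}\frac{s-1}{s-t}$, where $s$ runs over the other nodes. Thus $|\ell_t|\le\prod_{s\ne t}\frac s{|s-t|}$, which gives
$$
|\ell_{Rj^2}|\le\frac2{|j^2-2|}\cdot\frac{2\,K!^2}{(K-j)!\,(K+j)!}\le\frac8{j^2},\qquad
|\ell_{2R}|\le\prod_{i\ge2}\Big(1-\frac2{i^2}\Big)^{-1}<\infty .
$$
Summing over the nodes that are at least $y$ proves (a).

(b) Average the weights from (a) over $R=2,4,\dots,2^J$. Only values $R<2y$ place mass on $[y,2y)$. The averaged mass there is at most $\frac1J\sum_{R<2y}C_0\sqrt{R/y}\le5C_0/J$. Summing over the intervals $[2^iy,2^{i+1}y)$ gives $\sum_{t\ge y}|u_t|t^{-\kappa}\le10\,C_0\,y^{-\kappa}/J$. Take $J\ge10C_0/\gamma$. ∎

**Blow-ups.** Let some vertices of $G$ be marked. The *blow-up* $G^{(t)}$ replaces each marked vertex by $t$ pairwise non-adjacent copies, with copies of adjacent vertices being adjacent. Then
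$$
\hom(F,G^{(t)})=\sum_{\psi\in\mathrm{Hom}(F,G)}t^{|\{u:\ \psi(u)\text{ is marked}\}|},
$$
which is a polynomial in $t$ of degree at most $\mathsf v(F)$.

For $k\ge1$, call a marked pair $(G,G')$ *$k$-balanced* if $\hom(F,G^{(t)})-\hom(F,G'^{(t)})$ is divisible by $t^{k+1}$ for every connected $F$. By multiplicativity, the same then holds for all $F$. By Section 1.3,
$$
Q_F(t)=\mathsf s(F,G^{(t)})-\mathsf s(F,G'^{(t)})\ \text{ has degree at most }\mathsf v(F)\text{ and is divisible by }t^{k+1}. \tag{9}
$$
Taking $F$ to be a single vertex shows that $\mathsf v(G^{(t)})=\mathsf v(G'^{(t)})$. We use two examples.

- **Matched pairs.** If $G\equiv_kG'$ and all vertices are marked, the pair is $k$-balanced. Indeed, the difference is $t^{\mathsf v(F)}(\hom(F,G)-\hom(F,G'))$, which vanishes when $\mathsf v(F)\le k$.
- **The star pair.** Let $G$ and $G'$ be the unions of $\binom{k+1}jS_j$ over even and odd $j\in\{0,\dots,k+1\}$ respectively, with the leaves marked. The number $\hom(F,S_m)$ is a polynomial in $m$, and $\sum_j(-1)^j\binom{k+1}j(jt)^i=0$ for $0\le i\le k$. So this pair is $k$-balanced. All its blow-ups are forests. Each $G^{(t)}$ has exactly one isolated vertex, and each $G'^{(t)}$ has none.

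**The random graphs.** Fix a $k$-balanced pair with $v$ vertices each, and let $K=\lceil2\log n\rceil$. Let $(u_t)$ reproduce degree $K$ and be supported on $[2,L]$, where $L=O(K^2)$ and $\sum_t|u_t|=O(1)$. Put
$$
w_t=u_t\,t^{-k-1},\qquad Z=1+\sum_t|w_t|.
$$
Define a random *block* $\mathbf H$ as follows. With probability $1/Z$ it equals $G$; we say it has scale 1. With probability $|w_t|/Z$ it has scale $t$, and equals $G'^{(t)}$ if $w_t>0$ and $G^{(t)}$ if $w_t<0$. Define $\mathbf H'$ in the same way with $G$ and $G'$ exchanged. The two blocks have the same size distribution.

Choose $N$ with $N\,\mathbb E\,\mathsf v(\mathbf H)\le(1-c_0)n$ for a constant $c_0>0$. Let $\mathbf G$ be the union of $N$ independent copies of $\mathbf H$, padded with isolated vertices to size $n$. If the blocks have more than $n$ vertices in total, let $\mathbf G$ be edgeless. Define $\mathbf G'$ from $\mathbf H'$ in the same way.

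**Lemma 6.** *There is $c>0$ such that $\mathrm{TV}(P_{\mathbf G},P_{\mathbf G'})=o(1)$ uniformly for $p\le c/\log n$. With probability $1-o(1)$, the blocks fit into $n$ vertices and the number $N_t$ of blocks of each scale $t$ is within $n^{2/3}$ of its mean.*

*Proof.* **One block.** By construction and Lemma 4,
$$
Z(P_{\mathbf H}-P_{\mathbf H'})=\sum_Fp^{\mathsf v(F)}\Big(Q_F(1)-\sum_tw_tQ_F(t)\Big)\nu_F .
$$
If $\mathsf v(F)\le K$, the bracket vanishes. To see this, apply the reproducing property to $Q_F(t)/t^{k+1}$, which is a polynomial by (9).

Every block has at most $Lv$ vertices. Choose $c$ so small that $2e^2Lvp\le K$, which is possible because $L=O(K^2)$. For any block, the terms of Lemma 4 with $\mathsf v(F)>K$ then have total norm at most
$$
\sum_{m>K}\binom{Lv}m(2p)^m\le\sum_{m>K}\Big(\frac{2eLvp}K\Big)^m\le e^{-K}.
$$
Hence $\mathrm{TV}(P_{\mathbf H},P_{\mathbf H'})\le n^{-2}$. The samples from the two unions of $N\le n$ blocks are therefore within $1/n$ in total variation.

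**Padding.** The amount of padding is correlated with the blocks, so we must check that it reveals nothing. Let $\Sigma$ be the total size of the blocks. Since $\sum_tt^2|w_t|\le\sum_t|u_t|$, we have $\mathrm{Var}(\Sigma)=O(n)$. Put $m_0=n-\lfloor\mathbb E\Sigma\rfloor\ge c_0n$, which is the same for $\mathbf G$ and $\mathbf G'$. For $p\le1/2$, unimodality of the binomial law gives
$$
\mathrm{TV}\big(\mathrm{Bin}(m,p),\mathrm{Bin}(m+1,p)\big)=p\max_j\mathbb P[\mathrm{Bin}(m,p)=j]\le C\sqrt{p/m}.
$$
The event $|n-\Sigma-m_0|>m_0/2$ has probability $O(1/n)$. Outside it, condition on the blocks and replace the $n-\Sigma$ padding vertices by exactly $m_0$. This changes the law of the sample by at most $C|n-\Sigma-m_0|\sqrt{p/n}$, whose expectation is $O(\sqrt p)$. After the replacement, the two samples are within $1/n$ in total variation. This proves the first claim.

The second claim follows from Chebyshev's inequality and a union bound over the $O(\log^2n)$ scales. ∎

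### 3.2 Subgraph sampling

The following theorem is the main step. It applies to every balanced pair.

**Theorem 5.** *Let $(G,G')$ be a $\kappa$-balanced pair of graphs in $\mathcal G$, and let $0<\eta<1$. There are $c>0$ and random $n$-vertex graphs $\mathbf G,\mathbf G'$, made of blow-ups of $G$ and $G'$ and isolated vertices, with the following properties.*

*(i) With probability $1-o(1)$, $\mathbf G\in\mathcal G$ and all but $\eta n$ of its vertices lie in blocks equal to $G$. The same holds for $\mathbf G'$ and $G'$.*

*(ii) $\mathrm{TV}(P_{\mathbf G},P_{\mathbf G'})=o(1)$ uniformly for $p\le c/\log n$.*

*Proof.* Let $\Delta\ge1$ bound the degrees of $G$ and $G'$. Take the weights of Lemma 5(b) with $\gamma=\frac\eta4\min(1,M\Delta^{-\kappa})$, and let $k=\kappa$. Then
$$
\sum_{t\ge y}t|w_t|\le\gamma y^{-\kappa}\qquad\text{for all }y>0. \tag{10}
$$
In particular, $Z\le1+\gamma$ and $\mathbb E\,\mathsf v(\mathbf H)\le(1+\gamma)v$. Choose $N=\lfloor(1-\eta/2)n/v\rfloor$. Lemma 6 applies with $c_0=\eta/4$ and gives (ii).

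Now work on the likely event of Lemma 6. For large $n$, the blocks of scale 1 cover
$$
N_1v\ge(1-\eta/2)(1-\gamma)n-o(n)\ge(1-\eta)n
$$
vertices.

It remains to verify (1). A block of scale $t$ has at most $tv$ vertices and maximum degree at most $t\Delta$. So only $1\le x\le L\Delta$ needs to be considered. The blocks of scale 1 contain at most $(1-\eta/2)Mnx^{-\alpha}$ vertices of degree at least $x$. By (10) and $\kappa\ge\alpha$, the other blocks contain at most
$$
\sum_{t\ge\max(2,\,x/\Delta)}tvN_t\le n\gamma(\Delta/x)^{\kappa}+vL^2n^{2/3}\le\tfrac\eta4Mnx^{-\alpha}+vL^2n^{2/3}.
$$
Since $L=O(\log^2n)$, the last term is at most $\frac\eta4Mn(L\Delta)^{-\alpha}$ for large $n$. Adding the contributions gives (1). The same argument applies to $\mathbf G'$. ∎

*Proof of Theorem 1.* The upper bounds are Theorems 2 and 3.

For (b), choose $G\equiv_\kappa G'$ in $\mathcal G$ with $|f(G)-f(G')|>2\epsilon$. Mark all vertices and apply Theorem 5. By (S1) and (S2), taking $\eta$ small makes $f(\mathbf G)$ and $f(\mathbf G')$ as close as we wish to $f(G)$ and $f(G')$, with probability $1-o(1)$. Lemma 3 gives $R_n(f,p)>\epsilon$ for all $p\le c/\log n$ and all large $n$.

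For (a) we follow [11]. Choose $G\equiv_{k-1}G'$ in $\mathcal G$, on $v$ vertices, with $|f(G)-f(G')|>2\epsilon$. By Section 1.3, all their induced subgraph counts on fewer than $k$ vertices agree. Lemma 4 gives $\mathrm{TV}(P_G,P_{G'})\le3^vp^k$. Take $\lfloor n/v\rfloor$ copies of each graph and pad to $n$ vertices. This changes $f$ by $o(1)$, and the two samples are within $3^vnp^k$ in total variation. Lemma 3 gives $R_n(f,p)>\epsilon$ whenever $np^k$ is below a small constant and $n$ is large. ∎

### 3.3 Additive parameters

*Proof of Corollary 1.* The parameter $F/\mathsf v$ is stable by Lemma 7(a) below. Suppose that $\omega_\kappa(F/\mathsf v)=0$. Adding isolated vertices and using additivity, we find that $F(G)=F(G')$ for all graphs with $G\equiv_\kappa G'$.

Given any $G$, solve $\mathsf s(h,G)=\sum_{h'}x_{h'}\mathsf s(h,h')$ as in Lemma 1. Then $G+\sum_h x_h^-h\equiv_\kappa\sum_h x_h^+h$, so $F(G)=\sum_hx_hF(h)$. The $x_h$ are fixed linear functions of the motif counts of $G$. Hence $F=\sum_{j\le\kappa}F_j$, where $F_j$ is a linear combination of the functions $\hom(h,\cdot)$ with $h$ connected on $j$ vertices.

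Blowing up all vertices gives $F(G^{(t)})=\sum_jt^jF_j(G)$. By assumption this is $O(t^2)$, so $F_j=0$ for $j\ge3$. Thus $F$ is a linear combination of $\mathsf v$ and $\mathsf e$. In every other case $\omega_\kappa(F/\mathsf v)>0$, and Theorem 1(b) applies. ∎

## 4 Graphs with additional structures

Throughout this section we use subgraph sampling.

Planarity does not remove the barrier, but above the barrier it lets us recover the entire graph approximately. For graphs of equal size, let $\mathrm{ed}(G,G')$ be the least number of edge insertions and deletions that makes them isomorphic.

**Theorem 6.** *Fix a sufficiently small $\epsilon>0$. The least sampling ratio at which some estimator satisfies $\mathbb E\,\mathrm{ed}(\widehat G,G)\le\epsilon n$ for all planar $G\in\mathcal G_n$ is $\Theta(1/\log n)$. The same holds for forests.*

*Proof.* We use the following theorem of Newman and Sohler [14]. For all $D$ and $\epsilon'>0$ there are $r$ and $\eta>0$ such that, for large $n$, two planar $n$-vertex graphs of maximum degree at most $D$ satisfy $\mathrm{ed}\le\epsilon'n$ whenever their distributions of radius-$r$ balls are within $\eta$ in $\ell_1$.

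Let $G_{\le D}$ be obtained from $G$ by deleting all edges at vertices of degree above $D$. By (2), this deletes at most $CnD^{1-\alpha}$ edges; take $D$ large. The ball frequencies of $G_{\le D}$ are local parameters of $G$, by Lemma 7(c).

Choose $\widehat G$ as in Theorem 3, among the planar members of $\mathcal G_n$. If $p\log n$ is a large constant, then with probability close to one the graphs $\widehat G_{\le D}$ and $G_{\le D}$ satisfy the hypothesis of the Newman–Sohler theorem. Since $\mathrm{ed}(\widehat G,G)\le6n$ in any case, the upper bound follows.

For the lower bound, take the star pair with $k=\kappa$. Add equally many unmarked isolated vertices to both graphs so that they lie in $\mathcal G$. The graphs in Theorem 5 are then forests. By Lemma 3, the fraction of isolated vertices cannot be estimated to within some fixed $\epsilon_0>0$ when $p\le c/\log n$. One edit changes the number of isolated vertices by at most two, so reconstruction is impossible for $\epsilon<\epsilon_0/2$. ∎

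We next ask how heavy the tail must be for the barrier to appear. For $\beta>0$, let $\mathcal E_\beta$ be the class obtained by replacing $x^{-\alpha}$ in (1) with $e^{-x^\beta}$. For every $\alpha$, it is contained in a class of the form (1) with a suitable constant. The dividing line is $\beta=1/2$, as in the Stieltjes moment problem.

**Theorem 7.** *If $\beta>1/2$, every local parameter on $\mathcal E_\beta$ can be estimated to any fixed accuracy with $p=O(n^{-1/k})$, for some $k$ depending on the parameter and the accuracy. If $\beta<1/2$, estimating the fraction of isolated vertices to a small fixed accuracy requires $p\gtrsim1/\log n$, even for forests in $\mathcal E_\beta$.*

*Proof.* **Case I: $\beta>1/2$.** Fix a ball type, and define $\Psi$ with $U$ a large constant. By the calculation in (6), replacing the indicator in (4) by $\Psi(D_\phi)$ costs at most $CU^{-a}$. Let $\Psi_m$ be the Taylor polynomial of $\Psi$ of degree $m-1$. By (7), $|\Psi(x)-\Psi_m(x)|\le(Ux)^m/(2m)!$ for $x\ge0$.

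Group the embeddings by a vertex $u$ of largest degree in their image. Each group has at most $b!^2d_u^{b-1}$ members, all with $D_\phi\le bd_u$. So replacing $\Psi$ by $\Psi_m$ costs at most
$$
\frac{b!^2(Ub)^m}{(2m)!}\cdot\frac1n\sum_ud_u^{m+b}\le\frac{b!^2M(Ub)^m\,\Gamma(1+(m+b)/\beta)}{(2m)!}.
$$
This tends to zero as $m\to\infty$, because $1/\beta<2$.

The sum $\sum_\phi\binom{D_\phi}j$ is a linear combination of counts of connected motifs on $b+j$ vertices. Hence $\sum_\phi\Psi_m(D_\phi)$ is a linear combination of counts of connected motifs on fewer than $b+m$ vertices. Estimate these using (3), with $\alpha$ large, and conclude as in Theorem 3.

**Case II: $\beta<1/2$.** Fix $\beta'\in(\beta,1/2)$, and let $K=\lceil2\log n\rceil$ and $L=8K^2$. We damp the weights by a fast decreasing polynomial (cf. [9]). Writing $t=L\sin^2\theta$, put
$$
W(t)=\prod_{i\ge1}\Big(\frac{\sin m_i\theta}{m_i\sin\theta}\Big)^2,\qquad m_i=\big\lceil c_1\sqrt L\,i^{-1/(2\beta')}\big\rceil .
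$$
The $i$th factor is a polynomial in $t$ of degree $m_i-1$, and all but finitely many factors equal one. Since $1/(2\beta')>1$, the total degree is at most $K$ when $c_1$ is small.

On $[0,L]$, the $i$th factor lies in $[0,1]$ and is at most $i^{1/\beta'}/(c_1^2t)$. So at least $\lfloor(c_1^2t/e)^{\beta'}\rfloor$ factors are at most $1/e$, and $W(t)\le\exp(1-c_2t^{\beta'})$. Also $W(0)=1$. The Markov brothers' inequality gives $|W'|\le2K^2/L=1/4$, so $W(1)\ge3/4$.

Take $(\ell_t)$ from Lemma 5(a) with $R=2$ and degree $2K$, and set $u_t=\ell_tW(t)/W(1)$. These weights reproduce degree $K$ and satisfy
$$
\sum_t|u_t|\le2C_0,\qquad\sum_{t\ge y}|u_t|\le Ce^{-c_2y^{\beta'}}.
$$
Use the star pair with $k$ so large that $2C_02^{-k-1}\le1/2$. Then $\sum_t|w_t|\le1/2$. Apply Lemma 6 with $N=\lfloor c_3n\rfloor$ for a small constant $c_3$.

Let $\Delta=k+1$. With probability $1-o(1)$, all degrees are at most $L\Delta$, and the number of vertices of degree at least $x$ is at most
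$$
CNe^{-c_2(x/\Delta)^{\beta'}}+vL^2n^{2/3}.
$$
For $1\le x\le L\Delta$ this is at most $Mne^{-x^\beta}$, provided $c_3$ is small and $n$ is large. Here we used $\beta'>\beta$ and $(L\Delta)^\beta=o(\log n)$. So both random forests lie in $\mathcal E_\beta$ with probability $1-o(1)$.

The expected numbers of isolated vertices in $\mathbf H$ and $\mathbf H'$ differ by $(1-\sum_tw_t)/Z\ge1/3$, and the padding has the same law in $\mathbf G$ and $\mathbf G'$. By Chebyshev's inequality, the two fractions of isolated vertices concentrate at values at least $c_3/4$ apart. Lemma 3 completes the proof. ∎

## 5 Discussion

Several questions remain open.

- Theorem 1 concerns a fixed additive error. It does not give the dependence of the constants on $\epsilon$, nor the behavior at $\epsilon=\omega_k(f)$. For motif counts in bounded-degree graphs, [11] is more precise in the first respect.
- For a stable parameter that is not local, part (b) gives only a lower bound. Which of these parameters can be estimated from a vanishing fraction of the vertices?
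- Theorem 4 shows that neighborhood sampling has polynomial thresholds for local parameters, but it does not identify their exponents.
- The estimator (5) is explicit, but the final step of our procedures searches over graphs. We make no claim about its running time.

## Appendix A: Auxiliary lemmas

The tightness statement in the proof of (b) is known; see [1].

**Lemma 7.**

*(a) If $F$ is additive and $|F(G)|\le C\sum_v(1+d_v)^\gamma$ for some $1\le\gamma<\alpha$, then $F/\mathsf v$ is stable.*

*(b) For a bounded function $\varphi$ of rooted graphs, the average of $\varphi(B_r(G,v))$ over $v$ is local.*

*(c) The ball frequencies of $G_{\le D}$ are local parameters of $G$. If deleting an edge changes $F$ by at most a constant, and $F/\mathsf v$ is local on each bounded-degree class, then $F/\mathsf v$ is local on $\mathcal G$.*

*Proof.* (a) Boundedness follows from (2), and (S1) is immediate. In the setting of (S2), apply (2) to $G+H$. For every $D\ge1$ this gives $|F(H)|/\mathsf v(G+H)\le C\eta D^\gamma+CD^{\gamma-\alpha}$. The right side is small when $D$ is large and then $\eta$ is small.

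(b) It suffices to show that for each $r$ and $\epsilon$ there is $m$ such that, in every $G\in\mathcal G$, all but an $\epsilon$ fraction of the radius-$r$ balls have at most $m$ vertices. For $r=1$ this follows from (1).

Suppose it holds for $r$. By Lemma 2 and (2), at most $C_mnD^{1-\alpha}$ of the balls with at most $m$ vertices contain a vertex of degree above $D$. For the other balls of this size, $|B_{r+1}(G,v)|\le m(1+D)$. Taking $D$ large completes the induction.

(c) The ball $B_r(G_{\le D},v)$ is determined by $B_{r+1}(G,v)$, so (b) gives the first claim. It follows that $F(G_{\le D})/\mathsf v(G)$ is local. By (2), it converges to $F/\mathsf v$ uniformly on $\mathcal G$ as $D\to\infty$. A uniform limit of local parameters is local. ∎

Part (a) covers the densities of connected motifs on at most $\kappa$ vertices and all parameters in Corollary 1. Part (b) covers degree frequencies and the average clustering coefficient. The number of components per vertex is the average over $v$ of the reciprocal size of the component of $v$, so it is a uniform limit of parameters from (b). The matching number per vertex is local on bounded-degree graphs [5, 15], so (c) applies to it.
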